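\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Divergence of the near-axis expansion]{Generic divergence of the near-axis expansion of magnetohydrostatic equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

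\begin{abstract}
We prove that Mercier's expansion of a three-dimensional magnetohydrostatic equilibrium about its magnetic axis diverges for generic analytic shaping data, with Gevrey order at least one. This holds for every analytic axis, every irrational rotational transform on the axis, and all profiles of pressure and current. Thus the nonexistence predicted by Grad, recently refuted as a universal statement, holds generically for analytic germs along the axis.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $\Gamma\subset\RR^3$ be a real analytic simple closed curve, parametrized by arclength as $\gamma(s)$, $s\in\TT:=\RR/2\pi\mathbb Z$. Fix an analytic, positively oriented orthonormal frame $(e_1,e_2,e_3)$ with $e_3=\gamma'$, and put $\tau:=e_1'\cdot e_2$. Near $\Gamma$ we use the coordinates $(s,x,y)\mapsto\gamma+xe_1+ye_2$, and $z:=x+iy$. For $f\in C^\infty(\TT)[[x,y]]$, let $f_k$ be the part of degree $k$ in $(x,y)$, and let $\|f_k\|$ be the maximum of $|f_k|$ over $s\in\TT$, $|z|=1$. We say that $f$ \emph{diverges} if $\|f_k\|^{1/k}$ is unbounded.

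An \emph{equilibrium with axis $\Gamma$} consists of a field $B=ue_1+ve_2+be_3$ and a function $\psi$, smooth near $\Gamma$, such that
\begin{equation}\label{mhs}
\dv B=0,\qquad B\cdot\nabla\psi=0,\qquad \curl B\times B=\nabla P(\psi).
\end{equation}
We require that $u_0=v_0=0$, $b_0>0$, $\psi_0=\psi_1=0$, and that $\psi_2$ be positive definite. We normalize $P(0)=0$, and choose the label $\psi$ so that the flux of $B$ through $\{s=0,\ \psi<E\}$ is $\pi E$. The flux of $\curl B$ through this disc is written $\pi I(E)$. The functions $P$ and $I$ are the \emph{profiles} of pressure and current. A \emph{formal equilibrium} satisfies the same conditions in the sense of formal power series. Its \emph{multipoles} $a_m\colon\TT\to\CC$ are defined by
\[
(u-iv)\big|_{\bar z=0}=\sum_{m\ge1}a_m(s)z^m .
\]
They govern the ellipticity ($m=1$), the triangularity ($m=2$) and the higher shaping of the tori $\psi=\mathrm{const}$.

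We call $(\Gamma,b_0,a_1,I'(0))$ the \emph{first order data}. They are \emph{admissible} if $b_0>0$ and $a_1$ are analytic and the linearized equation of the field lines, which in the variable $\zeta=\sqrt{b_0}\,z$ reads
\begin{equation}\label{lin}
\dot\zeta=i\nu\zeta+\bar c_1\bar\zeta,\qquad \nu:=\tfrac12I'(0)-\tau,\quad c_1:=a_1/b_0,
\end{equation}
has Floquet multipliers $e^{\pm2\pi i\iota}$ with $\iota\in\RR\setminus\mathbb Q$. The number $\iota$ is the \emph{rotational transform} on the axis. In this normalization, the near-axis expansion of plasma physics takes the following form.

\begin{theorem}[cf.\ \cite{Mercier, SS, SRJLB}]\label{formal}
Given admissible first order data, formal profiles $P,I$ compatible with them, and smooth functions $a_m$ $(m\ge2)$, there is exactly one formal equilibrium with these data.
\end{theorem}

Our subject is the convergence of this series. Its history is reviewed in Section~2. From now on, admissible first order data are fixed.

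\begin{theorem}\label{A}
For every $m\ge2$ there is an analytic function $\alpha\colon\TT\to\CC$ with the following property. Take any profiles and any multipoles $(a_n)_{n\ge2}$, and replace $a_m$ by $a_m+t\alpha$. Then the flux function $\psi$ diverges for all $t\in\RR$ outside a set of logarithmic capacity zero.
\end{theorem}

The case $m=2$ says that a generic triangularity already causes divergence. Large $m$ shows that no adjustment of finitely many orders can guarantee convergence. If all multipoles are allowed to vary, we also obtain a rate.

\begin{definition}
The \emph{Gevrey order} of a formal series $f$ is
\[
\sigma(f):=\limsup_{k\to\infty}\frac{\log\|f_k\|}{k\log k}.
\]
The \emph{irrationality exponent} $\mu\in[2,\infty]$ of $\iota$ is the supremum of those $\mu'$ for which $|\iota-p/q|<q^{-\mu'}$ holds for infinitely many fractions $p/q$.
\end{definition}

\begin{theorem}\label{B}
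For every sufficiently small $\rho>0$ there is a holomorphic function $\sum_{m\ge2}\alpha_m(s)z^m$ on $\{|\im s|<\rho\}\times\CC$, periodic in $s$ and bounded for bounded $z$, with the following property. Take any profiles and any multipoles, and replace $a_m$ by $a_m+t^{m-1}\alpha_m$ for all $m\ge2$. Then
\[
\sigma(\psi)\ge\mu/2\ge1
\]
for all $t\in\RR$ outside a set of logarithmic capacity zero.
\end{theorem}

For such $\rho$ and any $R>0$, let $\cB$ be the Banach space of bounded holomorphic functions $\sum_{m\ge2}a_m(s)z^m$ on $\{|\im s|<\rho,\ |z|<R\}$, periodic in $s$. A Borel subset of $\cB$ is \emph{shy} \cite{HSY} if some compactly supported probability measure vanishes on all of its translates.

\begin{corollary}\label{C}
Fix formal profiles $P,I$. For all $a\in\cB$ outside a meagre and shy set, the formal equilibrium is not the Taylor series of any equilibrium whose flux function is real analytic, or even of a Gevrey class $G^\kappa$ with $\kappa<1+\mu/2$.
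\end{corollary}

\begin{remark}
If $P'(0)\ne0$ and $\psi$ diverges, then $B$ itself is not the Taylor series of an analytic field. Otherwise the pressure would be analytic by \eqref{mhs}, with a nondegenerate extremum on each cross-section, and the flux enclosed by its level sets would be analytic too. Since \eqref{mhs} is also the steady Euler system, the results apply to ideal fluids near a closed streamline.
\end{remark}

\section{Earlier work, plan of the paper, and remarks}

The near-axis expansion was introduced by Mercier \cite{Mercier} and developed by Solov'ev and Shafranov \cite{SS}. Together with its version in flux coordinates \cite{GB, Weitzner}, it is a basic tool in the design of stellarators. It was carried to all orders in \cite{JSL} for vacuum fields, in \cite{DM} for force-free fields, and in \cite{SRJLB} for arbitrary pressure. The last paper expressly leaves the following question aside.

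\begin{question}\label{Q}
Does the near-axis expansion converge when its data are analytic?
\end{question}

The closest study is that of Ruth, Jorge and Bindel \cite{RJB}. They show that the vacuum recursion for $B$ is ill-posed, because it amplifies rapid oscillations along the axis, and they regularize it. For the flux surfaces they make no claim, and they report apparent numerical convergence. See \cite{FRCB} for computations with anisotropic pressure. Theorems \ref{A} and \ref{B} answer Question \ref{Q} in the negative, both in vacuum and at finite pressure. The cause is different from the one in \cite{RJB}, since the terms responsible for it contain no derivative of the multipoles.

Behind the question lies Grad's prediction \cite{Grad} that equilibria with nested pressure surfaces do not exist, apart from symmetric or isolated ones. Smooth and analytic counterexamples have recently been found \cite{GLT, Landreman, LS, EPP}. Corollary \ref{C} shows that, at an axis with irrational transform, analytic equilibria are nevertheless negligible among formal ones.

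For unconstrained Hamiltonian systems, generic divergence of first integrals goes back to Poincar\'e and Siegel \cite{Siegel}. See \cite{PM, Krikorian} for normal forms, and \cite{Koval} for Gevrey divergence in billiards. These theorems do not apply to \eqref{mhs}. Only one function of $s$ is free at each order. Moreover, the field is coupled to its own first integral through the current, so there need not be any actual flow to perturb.

We deal with the coupling by Lelong's theorem \cite{Lelong} that a power series converging along a nonpolar set of lines converges near the origin. For its forms in all dimensions see \cite{LM} and \cite[Section 4]{CK}. The use of polynomial dependence on a parameter in small divisor problems is due to Il'yashenko \cite{Il} and P\'erez-Marco \cite{PM}. Here the theorem transfers convergence to the leading coefficients in $t$. These solve a large aspect ratio limit of \eqref{mhs}, in which pressure and curvature disappear and an ordinary differential equation remains.

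Section 3 sets up this reduction. Section 4 treats the limiting equation. It combines Poincar\'e's obstruction on periodic orbits with the impulsive controls of geometric control theory, and, for the rate, with interpolation along a single orbit. Section 5 concludes the proofs.

We prove no upper bound for $\sigma(\psi)$, and we do not exclude $C^\infty$ equilibria with the given Taylor series. Also, it is the current profile that is held fixed in our families, not the profile of the rotational transform.

\section{Analysis of formal equilibria}

\subsection{The equations}
Write $e_3'=\kappa_1e_1+\kappa_2e_2$ and $\{f,g\}=f_xg_y-f_yg_x$. We insert a real parameter $\varepsilon$, whose physical value is $1$, and put
\begin{gather*}
h=1-\varepsilon(\kappa_1x+\kappa_2y),\qquad X=hu/b+\tau y,\qquad Y=hv/b-\tau x,\\
V=\partial_s+X\partial_x+Y\partial_y,\qquad \omega=v_x-u_y,\qquad H=hb+\varepsilon^2\tau(xv-yu),\\
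p=\varepsilon^{-2}P(\varepsilon^2\psi),\qquad I_\varepsilon(E)=\varepsilon^{-2}I(\varepsilon^2E),\\
A_1=u_s-\omega Y-(h/b)p_x,\qquad A_2=v_s+\omega X-(h/b)p_y .
\end{gather*}
Both $p$ and $I_\varepsilon$ make sense at $\varepsilon=0$. Consider the following system for $(u,v,b,j,\psi)$:
\begin{align}
&D:=b_s+(bX)_x+(bY)_y=0,\qquad \omega=jb,\label{e1}\\
&V\psi=0,\label{e2}\\
&H_x=\varepsilon^2A_1,\qquad H_y=\varepsilon^2A_2,\label{e3}\\
&bVj=\{h/b,p\}.\label{e4}
\end{align}

For $\varepsilon=1$ this is equivalent to \eqref{mhs}. Indeed, $B=(b/h)V$, the volume element is $h\,ds\,dx\,dy$, and $B^\flat=H\,ds+u\,dx+v\,dy$. Thus $D=0$ means $\dv B=0$, and $\omega=jb$ defines $j$. Force balance reads $i_BdB^\flat=dp$. Its $dx$ and $dy$ components are \eqref{e3}, and its value on $V$ follows from \eqref{e2}. Finally,
\begin{equation}\label{curl}
\partial_xA_2-\partial_yA_1=\omega_s+(\omega X)_x+(\omega Y)_y-\{h/b,p\},
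\end{equation}
and the right side equals $bVj+jD-\{h/b,p\}$ when $\omega=jb$. So \eqref{e4} follows from the other equations.

For a formal series $f$ set
\[
\Phi[f](E):=\frac1\pi\iint_{\psi(0,\cdot)<E}f(0,\cdot)\,dx\,dy\ \in\RR[[E]].
\]
This means that one solves $\psi=E$ for the polar radius as a series in $\sqrt E$ and integrates term by term. Odd powers of $\sqrt E$ cancel by parity. Since $\omega=\curl B\cdot e_3$, the flux conditions are $\Phi[b]=E$ and $\Phi[jb]=I_\varepsilon$. By \eqref{e4}, $j_0$ is constant, so these conditions amount to $j_0=I'(0)$ and
\begin{equation}\label{norm}
\Phi[b]=E,\qquad \Phi[(j-j_0)b]=I_\varepsilon(E)-j_0E.
\end{equation}

In degree zero, \eqref{e3} and \eqref{e1} give
\[
b_1=-h_1b_0,\qquad u_1+iv_1=\tfrac12(-b_0'+ij_0b_0)z+\bar a_1\bar z .
\]
Hence the degree preserving part $V_0$ of $V$ is the derivative along \eqref{lin}, for every $\varepsilon$. By Floquet theory, after a choice of the sign of $\iota$, there is a periodic, real linear, area preserving change of variable $\zeta\mapsto w$ such that
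\[
V_0=\partial_s+i\iota(w\partial_w-\bar w\partial_{\bar w}).
\]
As $\iota$ is irrational, $V_0$ is bijective on homogeneous polynomials of odd degree. In degree $2l$ its kernel is $\RR|w|^{2l}$. Its range there consists of the polynomials whose coefficient of $|w|^{2l}$ has mean zero on $\TT$; we call this mean the \emph{resonant coefficient}.

It follows from \eqref{e2} and \eqref{norm} that $\psi_2=|w|^2$. For $l\ge1$, the coefficient of $E^{l+1}$ in $b_0(0)\Phi[f]$ is then
\begin{equation}\label{coef}
\frac{\langle f_{2l}\rangle}{l+1}-f_0(0)\langle\psi_{2l+2}\rangle+\big(\text{a polynomial in }f_0,\dots,f_{2l-1},\psi_3,\dots,\psi_{2l+1}\big),
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\{s=0,\ |w|=1\}$.

\subsection{The recursion and its scaling}
The next proposition contains Theorem \ref{formal}. We include the proof because we need the dependence on $\varepsilon$ and on $a=(a_m)_{m\ge2}$. Polynomial maps are always understood over $\RR$.

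\begin{proposition}\label{rec}
For every $\varepsilon\in\RR$, the system \eqref{e1}--\eqref{e4}, \eqref{norm} has exactly one formal solution with multipoles $a$. The term $\Psi_k(\varepsilon,a)$ of degree $k$ of its flux function is a polynomial in $(\varepsilon,a_2,\dots,a_{k-1})$, continuous in the $C^\infty$ topology. For real $\lambda\neq0$,
\begin{equation}\label{scale}
\lambda^{k-2}\,\Psi_k(\varepsilon,a)=\Psi_k\big(\lambda\varepsilon,(\lambda^{m-1}a_m)_m\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u,v,b$ are determined through degree $k-1$, $j$ through degree $k-2$ and $\psi$ through degree $k$. Suppose also that \eqref{e1}, \eqref{e3}, \eqref{e4} hold through degree $k-2$, \eqref{e2} through degree $k$, and \eqref{norm} through $E^{\lfloor k/2\rfloor}$. We have just done this for $k=2$. The next terms are found in four steps, in each of which all other terms of the equation are already known.
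\begin{enumerate}
\item Equation \eqref{e4} in degree $k-1$ prescribes $V_0j_{k-1}$.
\item Equation \eqref{e3} in degree $k-1$ determines $H_k$, and hence $b_k$. It is solvable because \eqref{curl} vanishes in degree $k-2$.
\item Equations \eqref{e1} in degree $k-1$ prescribe the divergence and the curl of $(u_k,v_k)$, that is, $\partial_{\bar z}(u_k-iv_k)$. Together with $a_k$, this determines $u_k$ and $v_k$.
\item Equation \eqref{e2} in degree $k+1$ prescribes $V_0\psi_{k+1}$.
\end{enumerate}
If $k$ is even, (1) and (4) have unique solutions. Let $k=2l+1$. By \eqref{coef}, the coefficients of $E^{l+1}$ in \eqref{norm} fix the free multiples of $|w|^{2l}$ in $j_{2l}$ and of $|w|^{2l+2}$ in $\psi_{2l+2}$. It remains to check that (1) and (4) are solvable.

Regard the polynomials found so far as functions, truncate $P$, and let $N$ be the solid torus $\{\psi<E\}$ around the axis, with the measure $ds\,dx\,dy$. The divergence theorem for the field $(E-\psi)fbV$ gives
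\begin{equation}\label{div}
\int_N(E-\psi)\,bVf=\int_Nf\,\big(bV\psi-(E-\psi)D\big).
\end{equation}
Moreover $\int_N(E-\psi)\{h/b,p\}=0$, since the integrand has the form $\{h/b,G(\psi)\}$.

Before (1) we have $V\psi=O(|z|^{2l+2})$ and $D=O(|z|^{2l})$. Taking $f=j-j_0=O(|z|)$ in \eqref{div}, we get
\[
\int_N(E-\psi)\big(bVj-\{h/b,p\}\big)=O(E^{l+5/2}).
\]
The coefficient of $E^{l+2}$ on the left is a nonzero multiple of the resonant coefficient of $b_0^{-1}(bVj-\{h/b,p\})_{2l}$. So this vanishes, and (1) is solvable. Before (4) we have $D=O(|z|^{2l+1})$, and $f=1$ gives $\int_NbV\psi=O(E^{l+5/2})$. So the resonant coefficient of $(V\psi)_{2l+2}$ vanishes, and (4) is solvable.

Each step uses only sums, products and continuous linear operators independent of $(\varepsilon,a)$. This gives the polynomial dependence. Finally, the substitution
\[
(u,v,b,j,\psi)(s,z)\longmapsto(\lambda^{-1}u,\lambda^{-1}v,b,j,\lambda^{-2}\psi)(s,\lambda z)
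\]
turns a solution with parameter $\varepsilon$ into one with parameter $\lambda\varepsilon$, and multiplies $a_m$ by $\lambda^{m-1}$. Uniqueness yields \eqref{scale}.
\end{proof}

\subsection{Logarithmic capacity and uniform bounds}
Fix $\sigma\ge0$. We say that a sequence $(f_k)$ of vectors in normed spaces is \emph{$\sigma$-bounded} if $\|f_k\|\le C^kk^{\sigma k}$ for some $C$ and all $k\ge2$. The first lemma is the part of Lelong's theorem that we need.

\begin{lemma}\label{cap}
Let $f_k(t)$ be vector valued polynomials of degree at most $d_k\le k$, and let $\ell_k$ be the coefficient of $t^{d_k}$. If $(\ell_k)$ is not $\sigma$-bounded, then the set of $t\in\RR$ for which $(f_k(t))$ is $\sigma$-bounded has logarithmic capacity zero.
\end{lemma}

\begin{proof}
The set is the union of the compact sets
\[
K_n=\{t\in[-n,n]:\|f_k(t)\|\le n^kk^{\sigma k}\text{ for all }k\}.
\]
If it has positive capacity, some $K_n$ has capacity $\delta>0$. A monic polynomial of degree $d$ has maximum modulus at least $\delta^d$ on $K_n$ \cite[Section 5.5]{Ransford}. Composing $f_k$ with linear functionals, we obtain $\|\ell_k\|\le\delta^{-d_k}n^kk^{\sigma k}$, contrary to the hypothesis.
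\end{proof}

\begin{lemma}\label{baire}
Let $F_k$ be continuous polynomial maps of degree at most $k$ on a real Banach space. Suppose that the set of $c$ for which $(F_k(c))$ is $\sigma$-bounded is not meagre. Then on every bounded set $\|F_k(c)\|\le C^kk^{\sigma k}$, with $C$ independent of $c$.
\end{lemma}

\begin{proof}
One of the closed sets $\{c:\|F_k(c)\|\le n^kk^{\sigma k}\text{ for all }k\}$ contains a ball. On each line through its center, apply Chebyshev's inequality $|f(t)|\le(2|t|)^k\max_{[-1,1]}|f|$, valid for $|t|\ge1$ and $\deg f\le k$.
\end{proof}

\section{Case of the limiting equation}

Let $\varepsilon=0$. Then $h=1$, and \eqref{e3} gives $b=b_0$. Next $Vj=0$, and \eqref{norm} gives $j=j_0$ by induction on the degree. By \eqref{e1}, $u_m-iv_m=a_mz^m$ for $m\ge2$. Therefore $V$ is the derivative along
\begin{equation}\label{model}
\dot\zeta=i\nu\zeta+\bar c_1\bar\zeta+\sum_{m\ge2}\bar c_m\bar\zeta^m,\qquad c_m:=b_0^{-(m+1)/2}a_m .
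\end{equation}
This equation preserves area. Let $F(c)=\sum F_k(c)$ be the series $\sum\Psi_k(0,a)$ written in the variable $\zeta$. It is a formal first integral of \eqref{model}, with $F_2=|w|^2$. By \eqref{scale}, $F_k$ has degree at most $k-2$ in $c=(c_m)_{m\ge2}$.

Write the solution of \eqref{lin} with $\zeta(0)=\xi$ as $\beta_1(s)\xi+\beta_2(s)\bar\xi$. For real $s$ we have $|\beta_1|^2-|\beta_2|^2=1$. Fix $\rho>0$ so small that $\nu,c_1,\sqrt{b_0}$ are holomorphic near the strip $|\im s|\le\rho$, and
\begin{equation}\label{rho}
|\beta_1(s)|>|\beta_2(s)|\qquad(0\le\re s\le2\pi,\ |\im s|\le\rho).
\end{equation}
Let $\cA$ be the space of $2\pi$-periodic functions continuous on this strip and holomorphic inside, with the supremum norm.

\subsection{Impulses and twist}
In this subsection and the next, $m\ge2$ is fixed, and $c=c_m$ is the only nonzero coefficient in the sum in \eqref{model}. Let $T_c$ be the map from a section $s=s_0$ to $s=s_0+2\pi$. It is defined for all $c\in L^1(\TT)$. Picard iteration, with $\zeta,\bar\zeta,c,\bar c$ treated as independent, shows that $T_c(\xi)$ is real analytic in $(c,\xi)$. Its complexification is defined on a fixed neighborhood of $\xi=0$ as long as $\|c\|_{L^1}$ stays bounded.

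For $\lambda\in\CC$, let $Z_\lambda$ be the vector field $\dot\zeta=\bar\lambda\bar\zeta^m$, and $g_\lambda$ its time one map. A \emph{word} is a composition $g=g_{\lambda_N}\circ\dots\circ g_{\lambda_1}$, and its \emph{length} is $\sum|\lambda_l|$.

\begin{lemma}\label{kick}
For $c\in L^1$ and a word $g$, there are $c^{(n)}\in L^1$ such that $\|c^{(n)}-c\|_{L^1}$ is the length of $g$ and $T_{c^{(n)}}\to T_c\circ g$. The convergence is uniform on a complex neighborhood of $0$ that depends only on bounds for $\|c\|_{L^1}$ and the length.
\end{lemma}

\begin{proof}
Add $n\lambda_l$ to $c$ on $[s_0+(l-1)/n,\ s_0+l/n]$ for $1\le l\le N$. The added terms alone would produce the map $g$ on $[s_0,s_0+N/n]$. The other coefficients tend to zero in $L^1$ on this interval, so the claim follows from Gronwall's inequality.
\end{proof}

If $Z$ is an iterated bracket of $N$ of the fields $Z_\lambda$, then the corresponding commutator of the maps $g_{t\lambda}$, or its inverse, is a word $g^t$ of length $O(|t|)$ with
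\begin{equation}\label{comm}
g^t=\mathrm{id}+t^NZ+O(t^{N+1});
\end{equation}
see \cite{MM}. The Hamiltonians of the $Z_\lambda$ are the real linear combinations of $\re\zeta^{m+1}$ and $\im\zeta^{m+1}$. Let $\mathfrak g$ be the Lie algebra that they generate. Up to nonzero constant factors,
\[
\{\zeta^{m+1},\bar\zeta^{m+1}\}=|\zeta|^{2m},\qquad
\{\bar\zeta^{m+1},\{\zeta^{m+1},|\zeta|^{2l}\}\}=|\zeta|^{2(l+m-1)}\quad(l\ge1).
\]
Consequently,
\begin{equation}\label{radial}
|\zeta|^{2l}\in\mathfrak g\quad\text{for infinitely many }l.
\end{equation}

By Birkhoff's theorem \cite[\S23]{SM}, a formal area preserving change of coordinates brings $T_c$ to the form
\[
w\mapsto w\exp 2\pi i\big(\iota+\gamma_1|w|^2+\gamma_2|w|^4+\cdots\big).
\]
The $\gamma_l$ are invariants. For a fixed linear part, each is a polynomial in finitely many Taylor coefficients of the map.

\begin{lemma}\label{twist}
There are trigonometric polynomials $c$ with $\gamma_{m-1}>0$, and others with $\gamma_{m-1}<0$.
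\end{lemma}

\begin{proof}
The commutator $g$ of $g_1$ and $g_i$ equals $\mathrm{id}+Z$ up to terms of degree greater than $2m-1$, where $Z$ has a nonzero multiple of $|\zeta|^{2m}$ as its Hamiltonian. The map $T_0$ is a rotation in $w$. So the invariant $\gamma_{m-1}$ of $T_0\circ g$ is a nonzero multiple of the mean of $|\zeta|^{2m}$ on $|w|=1$, and that of $T_0\circ g^{-1}$ is its negative. Now apply Lemma \ref{kick} and the density of trigonometric polynomials in $L^1$.
\end{proof}

\subsection{A single multipole}

\begin{proposition}\label{PA}
The set of $c=c_m\in\cA$ for which $F(c)$ converges is meagre.
\end{proposition}

\begin{proof}
Suppose not. Choose $c^0\in\cA$ with $\gamma_{m-1}\ne0$, so that $c^0\not\equiv0$. Apply Lemma \ref{baire} with $\sigma=0$. There is a fixed disc around $\zeta=0$ on which $F(c)$ is a convergent first integral, strictly increasing along every ray, for all $c\in\cA$ with $\|c-c^0\|\le1$.

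Write $T=T_{c^0}$ and $F=F(c^0)$. In the action-angle coordinates of $F$, the map $T$ rotates each curve $\{F=E\}$ by an angle $2\pi\Omega(E)$. This is its Birkhoff normal form, so the analytic function $\Omega$ is not constant. Fix a small $E>0$ with $\Omega(E)=p/q$ rational and $\Omega'(E)\ne0$. Let $L$ be the star-shaped curve $\{F=E\}$ in an arbitrary section $s=s_0$. Then $T^q$ is the identity on $L$.

\medskip
\textbf{Step 1.} \emph{The periodic points survive impulses.}
Fix $\xi\in L$. Since $\Omega'(E)\ne0$, the function $\arg T^q-\arg$ has a nonzero derivative at $\xi$ along the ray through $\xi$. The implicit function theorem gives a ball $\cU\subset L^1$ centered at $c^0$, and points $\xi_c$ on this ray, analytic in $c\in\cU$, such that $\xi_{c^0}=\xi$ and $T_c^q(\xi_c)$ lies on the same ray.

If $c$ is close to $c^0$ in $\cA$, the monotonicity of $F(c)$ forces
\[
T_c^q(\xi_c)=\xi_c .
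\]
By analytic continuation along segments, this holds on $\cU\cap\cA$. By density it holds on $\cU$. We now pass to the limit along a subsequence in Lemma \ref{kick}. It follows that for every short word $g$ the map $(T\circ g)^q$ has a fixed point, which tends to $\xi$ as the length of $g$ tends to zero.

\medskip
\textbf{Step 2.} \emph{The curve $L$ is a circle.}
Take $g^t$ as in \eqref{comm}, and let $\eta_0,\dots,\eta_q=\eta_0$ be the orbit of $T\circ g^t$ just found. Since $F\circ T=F$,
\[
0=\sum_{j=0}^{q-1}\big(F(g^t\eta_j)-F(\eta_j)\big)=t^N\sum_{j=0}^{q-1}(ZF)(T^j\xi)+o(t^N).
\]
Thus $\sum_j\{f,F\}(T^j\xi)=0$ for all $f\in\mathfrak g$ and $\xi\in L$. The Hamiltonian flow of $F$ commutes with $T$ and is transitive on $L$. Hence $\sum_jf(T^j\xi)$ is constant on $L$.

Two $q$-tuples of positive numbers whose $l$-th power sums agree for infinitely many $l$ are equal up to order, as one sees by comparing and removing the largest entries. By \eqref{radial}, the unordered tuple $(|T^j\xi|)_j$ is therefore independent of $\xi\in L$. Since $L$ is connected, $|\xi|$ is constant on $L$.

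\medskip
The section was arbitrary, so $|\zeta|^2$ depends only on $s$ on the invariant torus $\{F=E\}$. The same is then true of its derivative along \eqref{model}, which is
\[
2\re\big(c_1(s)\zeta^2+c^0(s)\zeta^{m+1}\big).
\]
As $m+1>2$, this gives $c^0\equiv0$, a contradiction.
\end{proof}

\subsection{The rate of divergence}
We need the following quantitative form of Birkhoff's construction of periodic points (cf.\ \cite[\S24]{SM}). In this subsection $C$ denotes constants independent of $p/q$.

\begin{lemma}\label{orbit}
Let $T$ be an analytic area preserving germ as above, with $\gamma_1\ne0$. Let $p/q$ be a reduced fraction with $|\iota-p/q|<q^{-2}$ and $r^2:=(p/q-\iota)/\gamma_1>0$. If $q$ is large, then $T$ has a periodic orbit $\xi_0,\dots,\xi_{q-1}$ with
\[
r/C\le|\xi_j|\le Cr,\qquad |\xi_j-\xi_l|\ge r/(Cq)\quad(j\ne l).
\]
\end{lemma}

\begin{proof}
After an analytic area preserving change of coordinates,
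\[
T(w)=w\exp2\pi i(\iota+\gamma_1|w|^2)+O(|w|^4).
\]
Put $w=r\sqrt J\,e^{2\pi i\theta}$. For $\frac14\le J\le4$ the map becomes
\[
(\theta,J)\mapsto\big(\theta+p/q+\gamma_1r^2(J-1),\ J\big)+O(r^3),
\]
with the error measured in $C^1$. Since $qr\le C$, iteration gives, for $1\le j\le q$ and $\frac12\le J\le2$,
\[
T^j(\theta,J)=\big(\theta+jp/q+j\gamma_1r^2(J-1),\ J\big)+O(qr^3),
\]
again in $C^1$. So the points whose angle advances by exactly $p$ under $T^q$ form a graph $J=1+O(r)$ over the circle. The map $T^q$ moves this graph radially and preserves the enclosed area, so it fixes one of its points. Along the orbit of that point, $\theta_j=\theta_0+jp/q+O(qr^3)$, and $qr^3=O(q^{-2})$. This gives the separation.
\end{proof}

Let $\cE$ be the Banach space of sequences $c=(c_m)_{m\ge2}$ in $\cA$ with $\|c\|:=\sum m!\,\|c_m\|<\infty$.

\begin{proposition}\label{PB}
The set of $c\in\cE$ with $\sigma(F(c))<\mu/2$ is meagre.
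\end{proposition}

\begin{proof}
Otherwise there is $\sigma$ with $0<\sigma<\mu/2$ such that $(F_k(c))$ is $\sigma$-bounded on a nonmeagre set. Choose $\mu'\ge2$ with $\mu'>2\sigma$, and an infinite sequence of reduced fractions, all on one side of $\iota$, with $|\iota-p/q|<q^{-\mu'}$. By Lemma \ref{twist} there is $c^0\in\cE$, with only $c^0_2$ nonzero, for which $\gamma_1$ has the sign of $p/q-\iota$. Lemma \ref{baire} gives
\begin{equation}\label{gev}
\|F_k(c)\|\le C^kk^{\sigma k}\qquad(\|c-c^0\|\le1).
\end{equation}
Let $r$ and $\xi_j$ be given by Lemma \ref{orbit} in the section $s=0$. Then $r\to0$ along the sequence, and $q\le Cr^{-2/\mu'}\le C/r$.

\medskip
\textbf{Step 1.} \emph{A perturbation that points outward along the whole orbit.}
Let $\zeta_j(s)$ solve \eqref{model} for $c^0$ with $\zeta_j(0)=\xi_j$. Then $\zeta_j(s+2\pi)=\zeta_{j+1}(s)$, with indices modulo $q$. For small $r$, the functions $\zeta_j(s)$ and $\zeta_j^*(s):=\overline{\zeta_j(\bar s)}$ extend holomorphically to the closed strip and are $O(r)$ there. On the rectangle in \eqref{rho}, the value at $s$ of the solution starting at $\xi$ is $\beta_1(s)\xi+\beta_2(s)\bar\xi$, plus a remainder whose derivative in $\xi$ is $O(|\xi|)$. Hence, throughout the strip,
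\[
|\zeta_j(s)|\ge r/C,\qquad|\zeta_j(s)-\zeta_l(s)|\ge r/(Cq)\quad(j\ne l).
\]
Define
\[
Q(s,\zeta):=\sum_j\zeta_j^*(s)\,\frac{\zeta^2}{\zeta_j(s)^2}\prod_{l\ne j}\frac{\zeta-\zeta_l(s)}{\zeta_j(s)-\zeta_l(s)}=\sum_{m=2}^{q+1}Q_m(s)\zeta^m .
\]
This expression is symmetric in the indices, so it is $2\pi$-periodic. Thus $(Q_m)\in\cE$, and since $q\le C/r$,
\[
\|Q\|\le(q+1)!\,(Cq/r)^{q}\le r^{-Cq}.
\]

Replacing $c^0$ by $c^0+tQ$ adds $tW$ to $V$, where
\[
W=\sum_mW_m,\qquad W_m=\bar Q_m\bar\zeta^m\partial_\zeta+Q_m\zeta^m\partial_{\bar\zeta}.
\]
For real $s$ we have $Q(s,\zeta_j(s))=\overline{\zeta_j(s)}$. So along the closed orbit $W$ agrees with the Euler field $\zeta\partial_\zeta+\bar\zeta\partial_{\bar\zeta}$.

\medskip
\textbf{Step 2.} \emph{Averaging over the orbit.}
Choose $\eta$ with $2/\mu'<\eta<1/\sigma$, and put $K=\lfloor r^{-\eta}\rfloor$. For any fixed $C$ and small $r$,
\begin{equation}\label{K}
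q\log(1/r)=o(K),\qquad Ck^\sigma r\le e^{-1}\quad(k\le2K).
\end{equation}
Write $F=F(c^0)$ and $F_{\le K}=\sum_{k\le K}F_k$. Along the orbit, \eqref{gev} and \eqref{K} give
\begin{equation}\label{low}
WF_{\le K}=\sum_{k=2}^KkF_k\ge2F_2-\sum_{k=3}^Kk\,(Ck^\sigma r)^3e^{3-k}\ge r^2/C .
\end{equation}

Fix $m\le q+1$, and let $G$ be the derivative of $F(c)$ at $c^0$ in the direction of the single component $Q_m$. Bernstein's inequality for the derivative of a polynomial and \eqref{gev} give $\|G_k\|\le\|Q\|\,C^kk^{\sigma k}$. Differentiating $VF=0$, we obtain $VG=-W_mF$. Here $V=V_0+V_1$, where $V_1$ raises degrees by one, while $W_m$ raises them by $m-1$. With $M=K+m-1\le2K$ it follows that
\[
W_mF_{\le K}=V_1G_M-V(G_{\le M}).
\]
The last term has mean zero on the closed orbit. On that orbit,
\[
|V_1G_M|\le\|Q\|\,(CM^\sigma r)^M\le r^{-Cq}e^{-K}.
\]
Summing over $m$, we see that the mean of $WF_{\le K}$ is at most $qr^{-Cq}e^{-K}$. By \eqref{K} this is $o(r^2)$, which contradicts \eqref{low}.
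\end{proof}

\section{Case of a general equilibrium---Proofs of the main theorems}

We return to $\varepsilon=1$. Let the profiles and the multipoles $a$ be arbitrary, and let $\alpha=(\alpha_m)_{m\ge2}$ be a second sequence of smooth functions. By Proposition \ref{rec},
\[
\psi_k(t):=\Psi_k\big(1,(a_m+t^{m-1}\alpha_m)_m\big)
\]
is a polynomial in $t$. Taking $\lambda=1/t$ in \eqref{scale}, we find
\begin{equation}\label{top}
t^{2-k}\psi_k(t)=\Psi_k\big(1/t,(t^{1-m}a_m+\alpha_m)_m\big)\longrightarrow\Psi_k(0,\alpha)\qquad(t\to\infty).
\end{equation}
So $\psi_k(t)$ has degree at most $k-2$, and its coefficient of $t^{k-2}$ is
\[
\Psi_k(0,\alpha)(s,z)=F_k(c)\big(s,\sqrt{b_0}\,z\big),\qquad \alpha_m=b_0^{(m+1)/2}c_m .
\]
This coefficient depends only on $\alpha$ and the first order data. Its norm differs from $\|F_k(c)\|$ by a factor between $C^{-k}$ and $C^k$.

\begin{proof}[Proof of Theorem \ref{A}]
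By Proposition \ref{PA} and Baire's theorem, there is $c_m\in\cA$ for which $F(c)$ diverges. Put $\alpha=b_0^{(m+1)/2}c_m$. Replace $a_m$ by $a_m+t\alpha$, and let $f_k(t)$ be the term of degree $k$ of the flux function. Then $f_k(t^{m-1})=\psi_k(t)$. By \eqref{top}, $f_k$ has degree at most $d_k=\lfloor(k-2)/(m-1)\rfloor$, and whenever $\Psi_k(0,\alpha)\ne0$ it is the coefficient of $t^{d_k}$. These coefficients are not $0$-bounded, so Lemma \ref{cap} with $\sigma=0$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{PB}, there is $c\in\cE$ with $\sigma(F(c))\ge\mu/2$. Put $\alpha_m=b_0^{(m+1)/2}c_m$. Because of the weights $m!$, the series $\sum\alpha_mz^m$ converges uniformly on the strip for bounded $z$. For each rational $\sigma$ with $0<\sigma<\mu/2$, Lemma \ref{cap} and \eqref{top} show that $(\psi_k(t))$ is $\sigma$-bounded only on a Borel set of capacity zero. The union of these sets has capacity zero, and it contains every $t$ with $\sigma(\psi)<\mu/2$.
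\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The Taylor series of a function of class $G^\kappa$ has Gevrey order at most $\kappa-1$. So it suffices to consider the set $S=\{a\in\cB:\sigma(\psi)<\mu/2\}$. This is a countable union of closed sets, since each $\psi_k$ is continuous on $\cB$.

The curve $t\mapsto\sum t^{m-1}\alpha_mz^m$, $0\le t\le1$, is continuous in $\cB$ and starts at $0$. By Theorem \ref{B}, each of its translates meets $S$ only for $t$ in a set of capacity zero, and hence of Lebesgue measure zero. It follows that $S$ has no interior point, so it is meagre. The image of Lebesgue measure under the curve vanishes on every translate of $S$, so $S$ is also shy.
\end{proof}

\end{document}
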